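\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{The balanced island problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akopyan and Karasev asked for which $\alpha$ any $k$ absolutely continuous probability measures on $\R^d$ take the common value $\alpha$ on some convex set. They solved the case $k>d$. For $k=d$, we prove that the fractions possible in every dimension are exactly the unit fractions $1/m$. We also show that the largest possible fraction below $1/2$ is $4/9$ for $d=2$ and $1/3$ for every $d\ge 5$. In particular, the balanced island theorem, which asserts that every $\alpha\le 1/2$ is possible in the plane, is false. Our positive results use the degree argument behind the hamburger theorem of Kano and Kyn\v{c}l.
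\end{abstract}

\section{Introduction}

The ham sandwich theorem implies that for any red and blue points in general position in the plane, some convex set contains exactly half of the points of each color, rounded up. Aichholzer et al.~\cite{Islands} stated that one half can be replaced by any smaller fraction.

We write $[m]=\{1,2,\dots,m\}$. A set in $\R^d$ is in \emph{general position} if each of its subsets with at most $d+1$ points is affinely independent.

\begin{statement}[The balanced island theorem {\cite[Theorem 1(1)]{Islands}}]
\label{st_island}
Let $\alpha\in[0,1/2]$, and let $X_1,X_2\subset\R^2$ be disjoint finite sets whose union is in general position. Then some convex set contains exactly $\lceil\alpha|X_i|\rceil$ points of $X_i$ for $i=1,2$.
\end{statement}

Statement~\ref{st_island} was derived from a result of Blagojevi\'c and Dimitrijevi\'c Blagojevi\'c~\cite[Theorem 3.2]{BDB}, according to which any two measures on the sphere can be simultaneously partitioned by a $3$-fan in the ratio $\alpha:\alpha:1-2\alpha$. We show that both claims fail for $\alpha$ close to $1/2$, and we find the exact place where this final failure begins.

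\begin{theorem}
\label{th_points}
Statement~\ref{st_island} is false for every $\alpha\in(4/9,1/2)$. It is true for $\alpha=4/9$ and for every $\alpha\le 1/3$.
\end{theorem}

Theorem~\ref{th_points} is proved in Section~\ref{sec_discrete}, as a consequence of results about measures in all dimensions. In Section~\ref{sec_remarks} we explain why the topological approach of~\cite{BDB} cannot work.

\subsection{Cutting the same fraction of several measures}

We call $\alpha\in(0,1)$ \emph{$(k,d)$-admissible} if for any absolutely continuous probability measures $\mu_1,\dots,\mu_k$ on $\R^d$ there is a convex set $K$ with $\mu_1(K)=\dots=\mu_k(K)=\alpha$.

\begin{problem}[Akopyan and Karasev {\cite[Problem 5.1]{AK}}]
\label{pr_AK}
Given $k\ge2$ and $d$, which fractions are $(k,d)$-admissible?
\end{problem}

Akopyan and Karasev observed that no fraction larger than $1/2$ is admissible, and that no fraction at all is admissible if $k\ge d+2$. They also solved the case of $d+1$ measures.

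\begin{theorem}[Akopyan and Karasev {\cite[Theorem 5.2]{AK}}]
\label{th_AK}
A fraction $\alpha\in(0,1)$ is $(d+1,d)$-admissible if and only if $\alpha=1/m$ for an integer $m$.
\end{theorem}

Sober\'on and Takahashi~\cite{ST} bounded the number of facets of the convex set in Theorem~\ref{th_AK}. For $k=d=2$, it was concluded in~\cite{AK} from the $3$-fan result of~\cite{BDB} that every $\alpha\le1/2$ is admissible. For $k=d\ge3$, we know of no earlier result deciding any $\alpha<1/2$ other than the unit fractions. See the survey by Rold\'an-Pensado and Sober\'on~\cite{Survey} for related problems.

Our first result says that in high dimension, removing one measure, or any fixed number of measures, does not help.

\begin{theorem}[The unit fraction theorem]
\label{th_unit}
Let $s\ge0$ be an integer and let $\alpha\in(0,1)$ be different from all unit fractions. Then $\alpha$ is not $(d-s,d)$-admissible for any sufficiently large $d$. Consequently, a fraction is $(d,d)$-admissible for all $d$ if and only if it is a unit fraction.
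\end{theorem}

The second result applies in every dimension $d\ge2$.

\begin{theorem}[The gap theorem]
\label{th_gap}
Let $\tau_2=4/9$, $\tau_3=\tau_4=2/5$, and $\tau_d=1/3$ for $d\ge5$. Then no $\alpha\in(\tau_d,1/2)$ is $(d,d)$-admissible.
\end{theorem}

In the positive direction we prove the following.

\begin{theorem}
\label{th_two}
Let $d\ge2$, and let $a,n$ be positive integers such that
\begin{equation}
\label{eq_an}
\frac an\le\frac12,\qquad \frac{a-1}{n}\le\frac{d-1}{2d-1},\qquad n\text{ does not divide }2\prod_{l=1}^d(2l-1).
\end{equation}
Then $a/n$ is $(2,d)$-admissible. Moreover, every $\alpha\in(0,(d-1)/(2d-1)]$ is $(2,d)$-admissible.
\end{theorem}

The last sentence of Theorem~\ref{th_two} can also be deduced, by averaging, from the theorem of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN} on deep $(d-2)$-flats. The point of Theorem~\ref{th_two} is that it goes beyond this range. It gives, for example, $4/9$, $3/7$ and $5/12$ in the plane, and $6/13$ in $\R^3$. Theorems~\ref{th_AK}, \ref{th_gap} and~\ref{th_two} together yield two sharp results.

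\begin{corollary}
The largest $(2,2)$-admissible fraction below $1/2$ is $4/9$. For $d\ge5$, the only $(d,d)$-admissible fractions in $[1/3,1)$ are $1/3$ and $1/2$.
\end{corollary}

The proof of Theorem~\ref{th_two} takes its main idea from the hamburger theorem of Kano and Kyn\v{c}l~\cite{KK}. Their test map has one coordinate too many to be forced to vanish. A degree argument shows that its image still meets every line through the center, so it is enough to find one line on which every value is acceptable. We do the same with a cyclic group in place of the antipodal symmetry, and with a ray in place of the line. The extra coordinate is what allows equality in the second condition of~(\ref{eq_an}), and this is the case that gives $4/9$. Theorems~\ref{th_unit} and~\ref{th_gap} are proved by constructions that need no topology.

We will often use the following form of the Blaschke selection theorem. Every sequence of convex sets in $\R^d$ has a subsequence $K_j$ that \emph{converges} to a closed convex set $K$, possibly empty. By this we mean that every compact subset of the interior of $K$ is eventually contained in $K_j$, and every compact set disjoint from $K$ is eventually disjoint from $K_j$. The indicator functions then converge almost everywhere, so $\nu(K_j)\to\nu(K)$ for every absolutely continuous finite signed measure $\nu$. In particular, the set of $(k,d)$-admissible fractions is closed in $(0,1)$.

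\section{Proof of Theorem~\ref{th_two}}

The main step is to cover the space evenly by convex sets of equal measure.

\begin{proposition}
\label{prop_cover}
Let $d\ge 2$, let $a,n$ satisfy~(\ref{eq_an}), and let $\mu$ be an absolutely continuous probability measure on $\R^d$. Then there are $n$ closed convex sets, each of measure $a/n$, such that almost every point lies in exactly $a$ of them.
\end{proposition}

In the plane, coverings of this kind by sectors of a fan are known as spiral equicoverings. They were introduced by Espinosa-Garc\'ia, Mart\'inez-Sandoval and Rold\'an-Pensado~\cite{EMR} and studied further in~\cite{RP}, and we claim no novelty for the case $d=2$ of Proposition~\ref{prop_cover}. We parametrize fans by orthonormal pairs, following B\'ar\'any and Matou\v{s}ek~\cite{BM}. The use of odd trigonometric moments comes from Gilbert and Smyth~\cite{GS} and from Adams, Bush and Frick~\cite{ABF}.

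\paragraph{The degree argument.}
Let $\omega=e^{2\pi i/n}$ and
\[
V=\{\mathbf z\in\C^{d+1};\ z_1^2+\dots+z_{d+1}^2=0,\ \lVert\mathbf z\rVert=1\}.
\]
The real and imaginary parts of $\mathbf z\in V$ are orthogonal and have equal length. Thus $V$ is the Stiefel manifold of orthonormal pairs in $\R^{d+1}$, a closed connected orientable manifold of dimension $2d-1$. Multiplication by $\omega$ defines a free orientation-preserving action of $\Z_n$ on $V$.

\begin{lemma}
\label{lem_ray}
Let $g:V\to\C^d$ be a continuous map such that $g_l(\omega\mathbf z)=\omega^{2l-1}g_l(\mathbf z)$ for all $l\in[d]$. If $n$ does not divide $2\prod_{l=1}^d(2l-1)$, then the image of $g$ meets every closed ray starting at the origin.
\end{lemma}

\begin{proof}
We may assume that $g$ has no zero. The map $h(\mathbf z)=(z_1,z_2^3,\dots,z_d^{2d-1})$ has the same symmetry and has no zero on $V$. It is the composition of the projection to the first $d$ coordinates with a coordinatewise power map. The projection is holomorphic and generically two-to-one on the cone $\sum z_j^2=0$, and the power map has degree $\prod(2l-1)$ on $\C^d\setminus\{\mathbf 0\}$. Hence $h/\lVert h\rVert:V\to S^{2d-1}$ has degree $\pm2\prod(2l-1)$.

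The degrees of $g/\lVert g\rVert$ and $h/\lVert h\rVert$ are congruent modulo $n$; see~\cite[Section II.4]{tD}. Indeed, their difference is the signed number of zeros of a generic equivariant homotopy $V\times[0,1]\to\C^d$, and these zeros form orbits of $n$ points with equal signs. So $g/\lVert g\rVert$ has nonzero degree, and therefore it is surjective.
\end{proof}

\paragraph{Sectors of equal measure.}
Identify $\R^d$ with an open hemisphere of $S^d$ by central projection. Let $\sigma$ be the sum of $(1-\varepsilon)\mu$ and $\varepsilon$ times the uniform probability measure on $S^d$, where $0<\varepsilon<1$.

For $\mathbf z\in V$ and $\mathbf p\in S^d$, let $\theta_{\mathbf z}(\mathbf p)\in\R/\Z$ be the argument of $\sum z_jp_j$ divided by $2\pi$. It is defined outside a great $(d-2)$-sphere. Let $F_{\mathbf z}:\R\to\R$ be the increasing homeomorphism determined by
\[
F_{\mathbf z}(y)-F_{\mathbf z}(x)=\sigma\bigl(\theta_{\mathbf z}^{-1}([x,y])\bigr)\ \text{ for } x\le y\le x+1,\qquad \int_0^1(F_{\mathbf z}(x)-x)\,dx=0.
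\]
It depends continuously on $\mathbf z$ and satisfies $F_{\mathbf z}(x+1)=F_{\mathbf z}(x)+1$. Put $A_{\mathbf z}=F_{\mathbf z}\circ\theta_{\mathbf z}$, with values in $\R/\Z$. Multiplying $\mathbf z$ by $e^{2\pi i t}$ adds $t$ to $\theta_{\mathbf z}$ and replaces $F_{\mathbf z}(x)$ by $F_{\mathbf z}(x-t)+t$, so it adds $t$ to $A_{\mathbf z}$.

Let $S(\mathbf z)=A_{\mathbf z}^{-1}([0,a/n])$. This is a sector of $\sigma$-measure $a/n$, and its angle is a continuous function of $\mathbf z$. For $j\in\Z_n$ we have
\[
S(\omega^j\mathbf z)=A_{\mathbf z}^{-1}\bigl([-j/n,(a-j)/n]\bigr),
\]
so these $n$ sectors cover almost every point exactly $a$ times. Our goal is to make all their angles at most $\pi$.

\paragraph{Choosing the ray.}
Let $w(\mathbf z)$ be the positive part of the angle of $S(\mathbf z)$ minus $\pi$, and define
\[
g_l(\mathbf z)=\sum_{j\in\Z_n}w(\omega^j\mathbf z)\,\omega^{-j(2l-1)},\qquad l\in[d].
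\]
This map satisfies the assumptions of Lemma~\ref{lem_ray}. Hence there are $\mathbf z\in V$ and $t\ge0$ with
\begin{equation}
\label{eq_ray}
g(\mathbf z)=(0,\dots,0,te^{\pi i/n}).
\end{equation}
We claim that the set $W=\{\omega^{-j};\ w(\omega^j\mathbf z)>0\}$ is empty. Suppose it is not.

Two sectors with angles larger than $\pi$ must overlap. So any two points of $W$ are at angular distance at most $2\pi(a-1)/n\le\pi-\pi/(2d-1)$. Equivalently, the distance between $W$ and $-W$ is at least $\pi/(2d-1)$.

Let $\lambda$ be the signed measure on the circle with mass $w(\omega^j\mathbf z)$ at $\omega^{-j}$ and the opposite mass at $-\omega^{-j}$, for every $j$. Its even Fourier coefficients vanish by symmetry, and those of orders $1,3,\dots,2d-3$ vanish by~(\ref{eq_ray}). Thus $\lambda$ annihilates all trigonometric polynomials of degree at most $2d-2$. It follows that $\lambda$ changes sign at least $4d-2$ times around the circle. Otherwise, choosing a point $x_r$ at each of the at most $4d-4$ sign changes, we would get such a polynomial $\prod_r\sin((x-x_r)/2)$ with nonzero integral.

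Each sign change takes up an arc of length at least $\pi/(2d-1)$. So $W\cup-W$ is a regular $(4d-2)$-gon with alternating signs, and $W$ is a regular $(2d-1)$-gon. The power $\zeta^{2d-1}$ is then the same for all $\zeta\in W$. Hence $g_d(\mathbf z)$ is a positive multiple of an $n$th root of unity, which contradicts~(\ref{eq_ray}).

Therefore all $n$ sectors have angle at most $\pi$, and their intersections with $\R^d$ are convex. Letting $\varepsilon\to0$ and passing to convergent subsequences, we obtain Proposition~\ref{prop_cover}.

\paragraph{From one measure to two.}
Let $\alpha=a/n$. Apply Proposition~\ref{prop_cover} to $\mu=(\mu_1+\mu_2)/2$. The values of $\mu_1-\mu_2$ on the $n$ sets sum to $a-a=0$, so one of them is nonnegative and one is nonpositive. It suffices to join these two sets by a path of convex sets of $\mu$-measure $\alpha$ that is continuous in the $\mu$-measure of the symmetric difference. Since $|\mu_1-\mu_2|\le2\mu$, some set on this path has $\mu_1=\mu_2=\alpha$.

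Let $K$ be a closed convex set with $\mu(K)=\alpha$. For $t\in[0,\infty]$, let $K_t$ be its closed $t$-neighborhood. Let $B_t$ be a ball centered at the origin, possibly of infinite radius, with $\mu(K_t\cap B_t)=\alpha$. Since the balls are nested,
\[
\mu\bigl((K_t\cap B_t)\,\triangle\,(K_{t'}\cap B_{t'})\bigr)\le2\mu(K_t\,\triangle\, K_{t'}).
\]
So the sets $K_t\cap B_t$ form a path from $K$ to a ball of measure $\alpha$ centered at the origin, and this ball is unique up to a $\mu$-null set. This proves that $a/n$ is $(2,d)$-admissible.

Finally, if $0<\alpha\le(d-1)/(2d-1)$, then every large multiple $n$ of $4$ satisfies~(\ref{eq_an}) with $a=\lceil\alpha n\rceil$. Since the set of admissible fractions is closed, it contains $\alpha$. \qed

\section{Proof of the gap theorem}

\subsection{From point sets to measures}

Both of our constructions rely on the following lemma.

\begin{lemma}
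\label{lem_reduce}
Let $\alpha\in(0,1)$ and let $X_1,\dots,X_N\subset\R^d$ be nonempty finite sets. Let $\nu$ be an absolutely continuous finite signed measure with $\nu(\R^d)=1$. Assume that $\nu(K)>\alpha$ for every convex set $K$ such that $|K\cap X_i|\ge\alpha|X_i|$ for all $i\in[N]$. Then $\alpha$ is not $(N+1,d)$-admissible.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the uniform probability measure on the union of the balls of radius $\delta$ centered at the points of $X_i$. For small $\delta$ these balls are disjoint. Choose $\eta>0$ with $(\alpha-\eta)|X_i|>\lceil\alpha|X_i|\rceil-1$ for all $i$. A set with $\sigma_i(K)\ge\alpha-\eta$ then meets at least $\alpha|X_i|$ of the balls of $X_i$.

If $\delta$ is small enough, every convex set $K$ with $\sigma_i(K)\ge\alpha-\eta$ for all $i$ satisfies $\nu(K)>\alpha$. Otherwise, a limit of counterexamples as $\delta\to0$ would contradict the assumption. Fix such a $\delta$ and put
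\[
\mu_1=(1-\eta)\sigma_1+\eta\frac{|\nu|}{|\nu|(\R^d)},\qquad \mu_i=\sigma_i\ \ (2\le i\le N),\qquad \mu_{N+1}=(1-\varepsilon)\mu_1+\varepsilon\nu.
\]
For small $\varepsilon>0$, all of these are probability measures. If $K$ is convex and $\mu_i(K)=\alpha$ for all $i\in[N]$, then $\sigma_i(K)\ge\alpha-\eta$ for all $i$. Hence $\mu_{N+1}(K)=(1-\varepsilon)\alpha+\varepsilon\nu(K)>\alpha$.
\end{proof}

\subsection{Nine points in the plane}

In this subsection directions are measured counterclockwise in degrees, and $\mathbf u_\theta$ is the unit vector of direction $\theta$. Let $T$ be the triangle with vertices $\mathbf a_1=\mathbf u_0$, $\mathbf a_2=\mathbf u_{120}$ and $\mathbf a_3=\mathbf u_{240}$. Its sides have directions in $30+60\Z$.

For each $\theta$ there is a unique directed line $L(\theta)$ of direction $\theta$ that passes through a vertex of $T$ and meets the opposite side. Let $\mathbf p(\theta)$ be the last point of $T$ on $L(\theta)$. The map
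\[
(\theta,s)\mapsto\mathbf p(\theta)+s\mathbf u_\theta,\qquad s>0,
\]
is a homeomorphism onto $\R^2\setminus T$. Indeed, the lines spanned by the sides divide $\R^2\setminus T$ into six regions, and in each of them the map is given by polar coordinates around a vertex, with a shifted radius. Let $R(\theta)$ be the open segment corresponding to $0<s<4$. Since the rays are disjoint, $R(\theta)$ lies to the left of $L(\theta_0)$ if $\theta-\theta_0\in(0,180)$, and to the right if $\theta-\theta_0\in(180,360)$.

The six directions in $15+60\Z$ are called \emph{outer directions}, and the corresponding points $\mathbf p(\theta)+3\mathbf u_\theta$ are called \emph{outer points}. The outer points lie in pairs on the three lines $\ell_j=L(15+120(j-1))$, $j\in[3]$. The line $\ell_j$ contains the vertex $\mathbf a_j$, an outer point $\mathbf b_j$ behind $\mathbf a_j$, and an outer point $\mathbf c_j$ beyond the opposite side. Any two of these lines meet inside $T$. The equilateral triangle $\mathbf c_1\mathbf c_2\mathbf c_3$ is centered at the origin and has circumradius at least $2$, so it contains $T$.

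Let $P$ consist of the three vertices and the six outer points. A convex set is \emph{heavy} if it contains at least five points of $P$.

\begin{lemma}
\label{lem_nine}
For every $\alpha<1/2$ there is an absolutely continuous finite signed measure $\nu_0$ with $\nu_0(\R^2)=1$ such that $\nu_0(K)>\alpha$ for every heavy set $K$.
\end{lemma}

It is enough to consider closed sets $K$. We build $\nu_0$ from two signed measures $\Phi$ and $\Psi$. The first is nonnegative on heavy sets and vanishes only on sets of a special shape. The second takes care of these special sets.

\paragraph{Heavy sets contain two vertices.}
Suppose that a heavy set $K$ contains at most one vertex. Then it contains four outer points, so by symmetry we may assume that it contains $\mathbf b_1$ and $\mathbf c_1$. Hence it contains $\mathbf a_1$ and the points $\ell_1\cap\ell_2$ and $\ell_1\cap\ell_3$. For $j=2,3$, the vertex $\mathbf a_j$ lies between $\mathbf b_j$ and $\ell_1\cap\ell_j$, so $\mathbf b_j\notin K$. Therefore $K$ contains $\mathbf c_1,\mathbf c_2,\mathbf c_3$, and so it contains $T$, a contradiction.

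\paragraph{The measure $\Phi$.}
Define
\[
\Phi(A)=\int_0^{360}\left(\int_0^2\mathbf 1_A(\mathbf p(\theta)+s\mathbf u_\theta)\,ds-\int_2^4\mathbf 1_A(\mathbf p(\theta)+s\mathbf u_\theta)\,ds\right)d\theta.
\]
This is an absolutely continuous signed measure of total mass $0$.

A heavy set $K$ contains two vertices, so it meets $L(\theta)\cap T$ for every $\theta$. Therefore $K\cap R(\theta)$ is an initial part of $R(\theta)$. If its length is $x$, the expression in the parentheses equals $\min\{x,4-x\}$. Thus $\Phi(K)\ge0$. If $\Phi(K)=0$, then for almost every $\theta$ the segment $R(\theta)$ is either contained in $K$ or disjoint from $K$.

\paragraph{Heavy sets with $\Phi(K)=0$.}
Let $K$ be such a set. It contains two vertices and an outer point, and these are not collinear. So $K$ is the closure of its interior.

Let $J$ be the set of directions $\theta$ for which $R(\theta)$ meets $K$. Every point of $K\cap R(\theta)$ is a limit of interior points of $K$. Hence every $\theta\in J$ is a limit of directions $\theta'\ne\theta$ with $R(\theta')\subseteq K$, and it follows that $R(\theta)\subseteq K$. Thus $J$ is a nonempty closed set without isolated points.

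Suppose that $J$ is not the whole circle, and let $(\theta_2,\theta_1)$ be a maximal arc of its complement. The segment $R(\theta_1)\subseteq K$ is a limit of segments disjoint from $K$. So it lies on the boundary of $K$, and $L(\theta_1)$ is a supporting line. Since $J$ contains directions slightly larger than $\theta_1$, the set $K$ lies to the left of $L(\theta_1)$. Hence $J\subseteq[\theta_1,\theta_1+180]$. This shows that every maximal arc of the complement has length at least $180$. As $J$ is infinite, there is only one such arc. By the symmetric argument at $\theta_2$, we get
\begin{equation}
\label{eq_shape}
J=[\theta_1,\theta_2],\qquad K\text{ lies to the left of }L(\theta_1)\text{ and to the right of }L(\theta_2).
\end{equation}

We claim that $J$ always contains an arc of length $120$ with endpoints in $15+60\Z$ or in $30+60\Z$. This is clear if $K$ contains three outer points. Otherwise $K$ contains $T$ and exactly two outer points. Then $L(\theta_1)$ and $L(\theta_2)$ avoid the interior of $T$, so $\theta_1,\theta_2\in30+60\Z$. An arc with such endpoints that contains two outer directions has length at least $120$.

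\paragraph{The measure $\Psi$.}
For a point $\mathbf o$ near the origin, the directions of the vectors $\mathbf a_j-\mathbf o$ are called its \emph{vertex directions}, and the three opposite directions are called its \emph{edge directions}. The two kinds alternate around the circle. For $\mathbf o=\mathbf 0$ they are the multiples of $60$.

Fix a small disc $D$ centered at the origin such that for all $\mathbf o\in D$ these six directions move by less than $15$, and the point $2\mathbf o-\mathbf a_j$ lies on the segment $R(\theta)$ whose direction is that of $\mathbf o-\mathbf a_j$. Define
\[
\Psi(A)=\avg_{\mathbf o\in D}\left(\sum_{j=1}^3\mathbf 1_A(2\mathbf o-\mathbf a_j)-\mathbf 1_A(\mathbf o)\right),
\]
where $\avg$ denotes the mean value. This is an absolutely continuous signed measure of total mass $2$, and $\Psi(A)\ge-1$ for every $A$. We show that
\begin{equation}
\label{eq_psi}
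\Psi(K)\ge1\quad\text{for every heavy set }K\text{ with }\Phi(K)=0.
\end{equation}

Let $\mathbf o\in D$ be a point not on the boundary of $K$. The sum over $j$ counts the edge directions of $\mathbf o$ that lie in $J$. By the claim above, $J$ contains at least one edge direction and at least one vertex direction. So the expression in the parentheses is at least $1$ if $\mathbf o\notin K$. It equals $2$ if $\mathbf o\in K$ and $J$ is the whole circle.

In the remaining case, $\mathbf o$ is an interior point of $K$ and~(\ref{eq_shape}) holds. The line $L(\theta)$ passes through $\mathbf o$ exactly for the six vertex and edge directions. The point $\mathbf o$ is to the left of $L(\theta)$ when $\theta$ runs from a vertex direction to the next edge direction, and to the right on the other three arcs. By~(\ref{eq_shape}), both the first and the last of the six directions met along $J$ are edge directions. Since $J$ contains a vertex direction, it contains at least two edge directions. The expression is again at least $1$, which proves~(\ref{eq_psi}).

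\paragraph{Combining the two measures.}
There is an integer $M$ such that $M\Phi(K)+\Psi(K)>2\alpha$ for all heavy sets $K$. Otherwise, for every $M$ we would have a heavy set $K_M$ with $\Psi(K_M)\le2\alpha$ and $\Phi(K_M)\le2/M$. A limit of these sets would be heavy, with $\Phi=0$ and $\Psi\le2\alpha<1$, contradicting~(\ref{eq_psi}). The measure $\nu_0=(M\Phi+\Psi)/2$ proves Lemma~\ref{lem_nine}. \qed

\medskip
If $\alpha>4/9$, a convex set containing at least $9\alpha$ points of $P$ is heavy. So Lemmas~\ref{lem_reduce} and~\ref{lem_nine} prove Theorem~\ref{th_gap} for $d=2$.

\subsection{Higher dimensions}

Let $d\ge3$ and $\alpha\in(\tau_d,1/2)$. As in the counterexample of Akopyan and Karasev~\cite{AK}, we place the measures over the vertices of a simplex. Here we also use the additional measures to share out the points of $P$. Identify $\R^d$ with $\R^2\times\{\mathbf t\in\R^{d-1};\ \sum t_i=1\}$, and let $\mathbf e_1,\dots,\mathbf e_{d-1}$ be the standard basis of $\R^{d-1}$.

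Assign the three pairs of opposite outer directions to indices in $[d-1]$ as follows. If $d\in\{3,4\}$, one pair goes to the index $1$ and two pairs go to the index $2$. If $d\ge5$, one pair goes to each of the indices $2,3,4$. Let $Y_1$ consist of the vertices of $T$ and the outer points whose directions were assigned to $1$. For $i\ge2$, let $Y_i$ consist of $\mathbf 0$ and the points $10\mathbf u_\theta$ for the directions $\theta$ assigned to $i$. Put $X_i=Y_i\times\{\mathbf e_i\}$.

Let $K$ be a convex set with $|K\cap X_i|\ge\alpha|X_i|$ for all $i$, and let $K_i=\{\mathbf x;\ (\mathbf x,\mathbf e_i)\in K\}$. Each $|Y_i|$ is odd. It is at most $5$ for $d\in\{3,4\}$ and at most $3$ for $d\ge5$. Since $\alpha>\tau_d$, the set $K_i$ contains more than half of $Y_i$. If $q_i$ is the number of pairs assigned to $i$, this has two consequences.
\begin{enumerate}
\item[I)] The set $K_1$ contains at least $2+q_1$ points of $P$. Among them are two vertices, or both outer points of one line $\ell_j$. In either case $K_1$ meets each of $\ell_1,\ell_2,\ell_3$ in a point of $T$.
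\item[II)] For $i\ge2$, the set $K_i$ contains $\mathbf 0$ or two opposite points, so $\mathbf 0\in K_i$. It also contains at least $q_i$ of the points $10\mathbf u_\theta$ of $Y_i$.
\end{enumerate}

Let $Q$ be a small ball around the barycenter of $\mathbf e_1,\dots,\mathbf e_{d-1}$ in their affine hull, such that $t_i\ge t_1/2>0$ for all $\mathbf t\in Q$ and all $i$. For $A\subseteq\R^d$ and $\mathbf t\in Q$, put $A^{\mathbf t}=\{\mathbf x;\ (t_1\mathbf x,\mathbf t)\in A\}$. By convexity,
\[
K^{\mathbf t}\supseteq K_1+\sum_{i\ge2}\frac{t_i}{t_1}K_i.
\]
By II), the set $K^{\mathbf t}$ contains $K_1$, and it contains $K_1+[0,5]\mathbf u_\theta$ whenever $10\mathbf u_\theta\in K_i\cap Y_i$ with $i\ge2$. In the latter case, by I), it contains the outer point of direction $\theta$, because this point is within distance $3+\sqrt3<5$ of every point of $L(\theta)\cap T$. Altogether, $K^{\mathbf t}$ contains at least $2+\sum_iq_i=5$ points of $P$, so it is heavy.

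The signed measure $\nu(A)=\avg_{\mathbf t\in Q}\nu_0(A^{\mathbf t})$ is absolutely continuous, has total mass $1$, and satisfies $\nu(K)>\alpha$. Lemma~\ref{lem_reduce} with $N=d-1$ finishes the proof of Theorem~\ref{th_gap}. \qed

\section{Proof of the unit fraction theorem}

Let $m\ge1$ be the integer with $1/(m+1)<\alpha<1/m$. Put $r=s+2$ and $N=d-r+1$, so that $N+1=d-s$. Identify $\R^d$ with $\R^r\times\{\mathbf t\in\R^N;\ \sum t_i=1\}$, and let $\Delta$ be the simplex spanned by the standard basis vectors $\mathbf e_1,\dots,\mathbf e_N$.

\paragraph{The point sets.}
For $i\in[N]$, let $\mathbf v_i=(1,i,\dots,i^{r-1})$ and
\[
X_i=\{\mathbf 0,\mathbf v_i,2\mathbf v_i,\dots,m\mathbf v_i\}\times\{\mathbf e_i\}.
\]
A convex set with at least $\alpha(m+1)>1$ points of $X_i$ contains two consecutive points of $X_i$. If this holds for all $i$, then for some $\mathbf y\in\{\frac12,\frac32,\dots,m-\frac12\}^N$ the set contains the polytope
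\[
P_{\mathbf y}=\{(\mathbf x,\mathbf t);\ \mathbf t\in\Delta,\ \mathbf x\in Z_{\mathbf y}(\mathbf t)\},\qquad\text{where }\ Z_{\mathbf y}(\mathbf t)=\sum_{i=1}^Nt_i\left[y_i-\tfrac12,y_i+\tfrac12\right]\mathbf v_i.
\]
By Lemma~\ref{lem_reduce}, it suffices to find an absolutely continuous probability measure $\nu$ with $\nu(P_{\mathbf y})>\alpha$ for every $\mathbf y$. We will show that for most of a suitable family of points $\mathbf t$, the zonotope $Z_{\mathbf y}(\mathbf t)$ contains one of $m$ prescribed points on a line.

\paragraph{Regular blocks.}
Since all norms on a finite-dimensional space are equivalent, there is a constant $C\ge1$, depending only on $r$, with the following property. If $f$ is a polynomial of degree less than $r$ and the mean of $|f|$ over a real interval of length $\ell$ is $1$, then $|f|\le C$ and $|f'|\le C/\ell$ on this interval. Let $\gamma=1/(2m+2)$. Choose integers $L\ge4mC/\gamma$ and $H$ with
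\begin{equation}
\label{eq_H}
\frac{16m^2C^2}{\gamma^2H}<1-m\alpha,
\end{equation}
and assume that $d$ is so large that $N\ge L^H$.

For each $h\in[H]$, divide $[L^H]$ into intervals of length $L^h$, called \emph{blocks} of level $h$. Each block $I$ consists of $L$ intervals of equal length, called its \emph{parts}. Given $\mathbf y$, let $\bar y_I$ be the mean of $\mathbf y$ over $I$. For $i\in I$, let $z_i$ be the mean of $\mathbf y$ over the part of $I$ containing $i$. We call $I$ \emph{regular} for $\mathbf y$ if
\[
\avg_{i\in I}(z_i-\bar y_I)^2<\left(\frac{\gamma}{4C}\right)^2.
\]

Most blocks are regular, by the standard mean-square increment argument. Average the left-hand side over all blocks of one level, and sum over the $H$ levels. The result is the variance of $\mathbf y$ on $[L^H]$, which is at most $m^2$. Now choose a uniformly random level and a uniformly random block $I$ of this level. By Markov's inequality and~(\ref{eq_H}), for every $\mathbf y$ we have
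\begin{equation}
\label{eq_regular}
\Pr(I\text{ is regular for }\mathbf y)>m\alpha.
\end{equation}

\paragraph{Piercing the zonotopes.}
Let $\mathbf t_I=\avg_{i\in I}\mathbf e_i$, $\mathbf v_I=\avg_{i\in I}\mathbf v_i$ and $\Lambda=\{jm/(m+1);\ j\in[m]\}$. We claim that if $I$ is regular for $\mathbf y$, then $\lambda\mathbf v_I$ is an interior point of $Z_{\mathbf y}(\mathbf t_I)$ for some $\lambda\in\Lambda$.

Since $\bar y_I\in[\frac12,m-\frac12]$, we can choose $\lambda\in\Lambda$ with $|\lambda-\bar y_I|\le m/(2m+2)=\frac12-\gamma$. Every nonzero linear functional on $\R^r$ maps $\mathbf v_i$ to $f(i)$, where $f$ is a nonzero polynomial of degree less than $r$. In terms of the support function of the zonotope, we need to verify that for all such $f$,
\begin{equation}
\label{eq_support}
\avg_{i\in I}(\lambda-y_i)f(i)<\frac12\avg_{i\in I}|f(i)|.
\end{equation}
Let $I=\{i_0+1,\dots,i_0+\ell\}$, and scale $f$ so that the mean of $|f|$ over $[i_0,i_0+\ell]$ is $1$. Then $\avg_{i\in I}|f(i)|\ge1-C/\ell\ge1/2$. On each part of $I$, the numbers $y_i-z_i$ have mean zero and $f$ varies by at most $C/L$. Together with regularity and the Cauchy--Schwarz inequality, this gives
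\[
\Bigl|\avg_{i\in I}(y_i-z_i)f(i)\Bigr|\le\frac{mC}{L}\le\frac\gamma4,\qquad
\Bigl|\avg_{i\in I}(z_i-\bar y_I)f(i)\Bigr|<C\cdot\frac{\gamma}{4C}=\frac\gamma4.
\]
So the left-hand side of~(\ref{eq_support}) is less than $(\frac12-\gamma)\avg_{i\in I}|f(i)|+\frac\gamma2$, which is at most the right-hand side. This proves the claim.

\paragraph{The last measure.}
Let $U_{I,\lambda}$ be the $\delta$-neighborhood of $(\lambda\mathbf v_I,\mathbf t_I)$ in $\R^r\times\Delta$. It has positive volume. The zonotope $Z_{\mathbf y}(\mathbf t)$ depends continuously on $\mathbf t$, and there are finitely many triples $(\mathbf y,I,\lambda)$. Hence we can choose $\delta>0$ so that $U_{I,\lambda}\subseteq P_{\mathbf y}$ whenever $\lambda\mathbf v_I$ is an interior point of $Z_{\mathbf y}(\mathbf t_I)$.

Let $\nu$ be the distribution of a uniformly random point of $U_{I,\lambda}$, where $I$ is the random block defined above and $\lambda\in\Lambda$ is chosen uniformly and independently. By the claim and~(\ref{eq_regular}), we have $\nu(P_{\mathbf y})>m\alpha/m=\alpha$ for every $\mathbf y$. Thus $\alpha$ is not $(d-s,d)$-admissible. The last sentence of Theorem~\ref{th_unit} follows from the case $s=0$ and Theorem~\ref{th_AK}. \qed

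\section{A discrete version}
\label{sec_discrete}

Theorem~\ref{th_points} follows from Theorems~\ref{th_gap} and~\ref{th_two} and the following equivalence, which also transfers Theorem~\ref{th_unit} to point sets. The first half of its proof extends the rounding argument of~\cite{Islands}.

\begin{theorem}
A fraction $\alpha\in(0,1)$ is $(k,d)$-admissible if and only if, for all disjoint finite sets $X_1,\dots,X_k\subset\R^d$ whose union is in general position, some convex set contains exactly $\lceil\alpha|X_i|\rceil$ points of each $X_i$.
\end{theorem}

\paragraph{Rounding.}
Suppose that $\alpha$ is admissible. We may assume that the sets $X_i$ are nonempty; let $X$ be their union. Replace each $X_i$ by the uniform probability measure on the balls of radius $\delta$ around its points, and take a convex set on which all these measures equal $\alpha$. Let $K$ be a limit of such sets as $\delta\to0$. Then
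\[
|X_i\cap\operatorname{int}K|\le\alpha|X_i|\le|X_i\cap K|\quad\text{for all }i\in[k].
\]
So there is a set $Y$ with $X\cap\operatorname{int}K\subseteq Y\subseteq X\cap K$ and $|Y\cap X_i|=\lceil\alpha|X_i|\rceil$ for all $i$. A point of $X\setminus Y$ in the convex hull of $Y$ would lie on the boundary of $K$. It would then be a convex combination of points of $Y$ on a supporting hyperplane, contrary to general position. Hence the convex hull of $Y$ is the required set.

\paragraph{Sampling.}
Suppose that no convex set has measure $\alpha$ in each of $\mu_1,\dots,\mu_k$. By the selection theorem, there is a $c>0$ such that $\max_i|\mu_i(K)-\alpha|\ge c$ for every convex set $K$. Let $X_i$ consist of $n$ independent random points with distribution $\mu_i$. Almost surely these sets are disjoint and their union is in general position. Ranga Rao~\cite{Rao} proved that the empirical measures of an absolutely continuous distribution converge to it almost surely, uniformly over convex sets. So for large $n$, no convex set contains exactly $\lceil\alpha n\rceil$ points of each $X_i$. \qed

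\section{Concluding remarks}
\label{sec_remarks}

In a $3$-fan with sectors of measures $\alpha,\alpha,1-2\alpha$, one of the first two sectors is convex. So Theorem~\ref{th_gap} contradicts~\cite[Theorem 3.2]{BDB}. There is also a direct reason why the method used there fails. Let $\alpha=a/n$, and for $\mathbf x\in\R^n$ put $y_j=x_j+\dots+x_{j+a-1}$, with indices modulo $n$. As described in~\cite[Section 2]{Islands}, the method is to exclude maps, equivariant under the dihedral group of order $2n$, from the Stiefel manifold $V_2(\R^3)$ to the complement of the subspaces $\{y_j=y_{j+a}=0\}$ in the hyperplane $\sum x_j=0$.

Such a map exists whenever $n\ge11$ and $a$ is coprime to $n$, for example for $\alpha=5/11$. In this case the $y_j$ can be used as coordinates, subject only to $\sum y_j=0$. Realize the independence complex of the $n$-cycle with edges $\{j,j+a\}$ in the standard simplex. Subtracting $1/n$ from each coordinate maps it equivariantly into the complement. This complex is $2$-connected for $n\ge11$ by a result of Kozlov~\cite{Koz}. Since $V_2(\R^3)$ is a $3$-dimensional complex with a free action, it admits an equivariant map to the independence complex.

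We have not solved Problem~\ref{pr_AK} for each individual pair $(k,d)$. In the plane, the undecided fractions lie in $(1/3,4/9)$. For $d=3$ and $d=4$, we only know that the supremum of the $(d,d)$-admissible fractions below $1/2$ lies in $[1/3,2/5]$. The dimension required by our proof of Theorem~\ref{th_unit} grows as $\alpha$ tends to $0$, which leaves the following question open.

\begin{problem}
Let $d\ge3$ be fixed. Is every sufficiently small $\alpha>0$ a $(d,d)$-admissible fraction?
\end{problem}

\end{document}
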